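\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\we}{\stackrel{\sim}{\rightarrow}}
\newcommand{\ew}{\stackrel{\sim}{\leftarrow}}
\newcommand{\hq}{/\!\!/}

\begin{document}

\title[On representatives for $K_1$]{On representatives for $K_1$ of a Waldhausen category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{19B99, 19D10, 55U10}
\keywords{$K$-theory, Waldhausen category, weak cofiber sequence, simplicial commutative monoid}

\begin{abstract}
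We give a short proof of the theorem of Muro and Tonks that each class in $K_1$ of a Waldhausen category comes from a single pair of weak cofiber sequences. The proof passes to isomorphism classes in the $S.$-construction, where the coproduct is strictly commutative.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Waldhausen \cite{Wal} associates a simplicial category $wS.\W$ to each category $\W$ with cofibrations and weak equivalences. The first $K$-group of $\W$ is
$$K_1\W\;=\;\pi_2\abs{wS.\W},$$
and one would like to describe its elements by small diagrams in $\W$.

For exact categories this problem was first treated by Gillet and Grayson \cite{GG}, by means of their simplicial model for the loop space of the $Q$-construction. Sherman \cite{Sh1,Sh2} found smaller diagrams, and Nenashev \cite{Ne1} showed that two short exact sequences with the same three terms always suffice. He went on to determine all relations among these diagrams \cite{Ne2}.

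Muro and Tonks \cite{MT2} solved the problem for every Waldhausen category. Their theorem says that each element of $K_1\W$ is the class of a $2$-sphere built from a \emph{pair of weak cofiber sequences},
$$\xymatrix@R=5pt@C=14pt{&&Q_1&\\
A\;\ar@<.7ex>@{>->}[r]\ar@<-.7ex>@{>->}[r]&B\ar@{->>}[ru]\ar@{->>}[rd]&&C.\ar[lu]_\sim\ar[ld]^\sim\\
&&Q_2&}$$
They prove it in the stable quadratic module which, by the main theorem of \cite{MT1}, models the $1$-type of the $K$-theory spectrum. Their argument establishes a non-abelian $3\times3$ identity, strictifies the coproduct, retracts the model onto a sum-normalized quotient, and then controls the error terms produced by permutations and commutators. Related results have since been obtained for triangulated categories by Muro, Tonks and Witte \cite{MTW}, again with stable quadratic modules, and for varieties by Ng \cite{Ng}, with a version of the Gillet--Grayson construction.

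In this paper we prove the theorem of Muro and Tonks, with no hypothesis on $\W$, directly from the definition of $K_1\W$. Let $P\subset K_1\W$ be the set of classes of pairs. There are three steps.
\begin{enumerate}
\item The set $P$ is a subgroup, because the coproduct makes $\abs{wS.\W}$ an $H$-space.
\item Identifying isomorphic bisimplices in the nerve of $wS.\W$ yields a bisimplicial commutative monoid $M$. The kernel of $K_1\W\to\pi_2\abs{M}$ lies in $P$, because in a skeletal category two isomorphic $2$-cells form a pair.
\item The group $\pi_2\abs{M}$ is a homology group of a complex of Grothendieck groups. A cycle is a difference of two weak cofiber sequences, and these form a pair once suitable split sequences are added.
\end{enumerate}

A few words are in order on the method and its sources. The simplification comes from step (2), which discards the associativity and symmetry isomorphisms of the coproduct before any calculation is made. We therefore need no algebraic model of the $1$-type, no model of the loop space, and no $3\times3$ relation. We do not discuss the relations between pairs found in \cite{MT2}. The device of adding split sequences in step (3) is taken from the earlier proofs, see \cite[Section 5]{MT2}. Degreewise direct-sum Grothendieck groups were used by Grayson \cite{Gr2} for a different purpose. Step (3) also uses a classical fact on simplicial commutative monoids, whose short proof is included in the appendix. Everything else is textbook homotopy theory.

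\section{The cellular model for $K_1$}\label{cells}

The realization $\abs{Y}$ of a bisimplicial set $Y$ is a $CW$-complex. Each $e\in Y_{m,n}$ has a characteristic map $\chi_e\colon\Delta^m\times\Delta^n\to\abs{Y}$, and the cells correspond to the bisimplices which are non-degenerate in both directions. We write $\abs{Y}^k$ for the $k$-skeleton. The space $\abs{Y}$ is also the realization of the diagonal of $Y$, and realization preserves finite products, taken in compactly generated spaces.

For a bisimplicial abelian group $G$, let $NG$ be the total complex modulo degenerate elements. Its differential in bidegree $(m,n)$ is $d'+(-1)^md''$, where $d'$ and $d''$ are the alternating sums of faces in the two directions. Thus $N\Z[Y]$ is the cellular chain complex of $\abs{Y}$. The Hurewicz map, followed by the evaluation of formal sums $\Z[G]\to G$, is an isomorphism
\begin{equation}\label{moore}
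\pi_2\abs{G}\stackrel{\cong}{\longrightarrow}H_2(NG).
\end{equation}
For a simplicial abelian group this is the usual identification of homotopy groups with homology groups \cite[III.2]{GJ}. The bisimplicial form follows from the Eilenberg--Zilber--Cartier theorem \cite[\S2]{DP}, \cite[IV.2]{GJ}: the shuffle map, which subdivides prisms into simplices, is a natural quasi-isomorphism from the total complex to the complex of the diagonal.

Let $\W$ be a small Waldhausen category with zero object $*$, and let $X$ be the nerve of $wS.\W$ \cite[1.3]{Wal}, so that $K_1\W=\pi_2\abs{X}$. An element of $X_{m,n}$ is a string of $n$ weak equivalences in $S_m\W$. It is a diagram in $\W$ whose shape depends only on $(m,n)$, and the simplicial operators act by reindexing. Each $X_{0,n}$ is a point. The remaining bisimplices of total degree at most $2$ are:
\begin{itemize}
\item the objects of $\W$, in bidegree $(1,0)$, which give loops;
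\item the cofiber sequences $\sigma=(A\into B\onto Q)$, in bidegree $(2,0)$, which give triangles with $d\sigma=Q-B+A$;
\item the weak equivalences $w\colon C\we Q$, in bidegree $(1,1)$, which give squares with $dw=C-Q$.
\end{itemize}
Two opposite sides of such a square are constant, and we collapse them to obtain a bigon. The degenerate bisimplices in bidegrees $(2,0)$ and $(1,1)$ are the sequences $A=A\onto *$ and $*\into C=C$, and the identity weak equivalences.

\section{Pairs of weak cofiber sequences and their spheres}

The following notions are those of \cite{MT2}.

\begin{defn}
A \emph{weak cofiber sequence} $\ell=(\sigma,w)$ consists of a cofiber sequence and a weak equivalence into its cofiber,
$$A\into B\onto Q\ew C.$$
We call the triple $(A,B,C)$ the \emph{boundary} of $\ell$. A \emph{pair} $(\ell_1,\ell_2)$ consists of two weak cofiber sequences with the same boundary.
\end{defn}

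Let $D$ be the disk obtained by gluing a bigon to the $0$th side of $\Delta^2$, with the orientation of $\Delta^2$. The triangle $\sigma$ and the bigon $w$ agree along $Q$, so $\ell$ defines a map $D\to\abs{X}$. Its cellular chain is $\sigma+w$, and its restriction to $\partial D$ depends only on $(A,B,C)$. Hence a pair defines a map
$$S^2=D\cup_{\partial D}D\longrightarrow\abs{X},$$
given by $\ell_i$ on the $i$th disk. We base the sphere at the initial vertex of $\Delta^2$, orient it by the second disk, and denote the resulting class by $\{\ell_1,\ell_2\}\in K_1\W$. Let $P$ be the set of all these classes.

\begin{thm}[Muro--Tonks]\label{main}
For every Waldhausen category $\W$ and every $x\in K_1\W$ there is a pair of weak cofiber sequences with $x=\{\ell_1,\ell_2\}$. In other words, $P=K_1\W$.
\end{thm}

The proof is given in Section \ref{proof}, after one preliminary result in each of the next two sections.

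\begin{rem}\label{special}
A cofiber sequence and a weak equivalence can each be completed to a weak cofiber sequence by a degenerate bisimplex,
$$A\into B\onto Q=Q,\qquad\qquad *\into Q=Q\ew C.$$
The associated map on $D$ collapses the degenerate piece to an edge and then applies the characteristic map of the other piece. Consequently, if $e$ and $e'$ are two cofiber sequences on the same objects, or two weak equivalences with the same source and target, the sphere formed by $\chi_e$ and $\chi_{e'}$ has its class in $P$.
\end{rem}

\section{Sums of pairs}

Choose a coproduct $A\vee B$ for each ordered pair of objects, taking $A\vee *=A=*\vee A$ with the identity as the inclusion of $A$. The functor $\vee\colon\W\times\W\to\W$ is exact, so it induces a map $\vee\colon X\times X\to X$ for which the base point is a two-sided unit. Thus $\abs{X}$ is an $H$-space. In particular $\pi_1\abs{X}$ acts trivially on $\pi_2\abs{X}$, and the sum in $\pi_2\abs{X}$ is given by pointwise multiplication of spheres.

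\begin{prop}\label{subgroup}
The set $P$ is a subgroup of $K_1\W$.
\end{prop}

\begin{proof}
The pointwise product of $\chi_e$ and $\chi_{e'}$ is $\chi_{e\vee e'}$. Therefore
$$\{\ell_1,\ell_2\}+\{\ell'_1,\ell'_2\}=\{\ell_1\vee\ell'_1,\ell_2\vee\ell'_2\}.$$
Exchanging the two disks is a reflection of the sphere, so $-\{\ell_1,\ell_2\}=\{\ell_2,\ell_1\}$. The pair whose objects are all $*$ represents $0$.
\end{proof}

\section{The monoid of isomorphism classes}

A skeleton of $\W$ containing $*$ is a Waldhausen category. Its inclusion is an exact equivalence, so it induces an isomorphism on $K_1$ \cite[1.3.1]{Wal}, and it takes the sphere of a pair to the sphere of the same pair. For the proof of Theorem \ref{main} we may therefore assume that \emph{isomorphic objects of $\W$ are equal}. We do so in this section and the next.

Let $M_{m,n}$ be the set of isomorphism classes of the diagrams in $X_{m,n}$. The coproduct of diagrams is associative and commutative up to isomorphism, and it commutes with reindexing. Hence $M$ is a bisimplicial commutative monoid. The projection
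$$f\colon X\longrightarrow M$$
is surjective, and by our assumption it is bijective in total degree at most $1$. We use it to identify $\abs{X}^1$ with $\abs{M}^1$.

\begin{prop}\label{kernel}
The kernel of $f_*\colon K_1\W\to\pi_2\abs{M}$ is contained in $P$.
\end{prop}

\begin{proof}
Form a space $U$ by attaching a $3$-cell to $\abs{X}$ along the sphere of each pair. Since $P$ is a subgroup and $\pi_1\abs{X}$ acts trivially, the inclusion $i\colon\abs{X}\to U$ has kernel $P$ on $\pi_2$. It is enough to show that $i_*$ factors through $f_*$.

For each bisimplex $u$ of $M$ of total degree $2$ choose a lift $\tilde u$ to $X$. If $u$ is a degeneracy of an object, let $\tilde u$ be the same degeneracy of that object. There is then a map $g\colon\abs{M}^2\to U$ which is the inclusion on the $1$-skeleton and satisfies $g\chi_u=i\chi_{\tilde u}$ for all $u$.

Let $e$ be a $2$-cell of $\abs{X}$, and let $e'$ be the chosen lift of $f(e)$, so that $gf\chi_e=i\chi_{e'}$. The bisimplices $e$ and $e'$ have the same faces. By Remark \ref{special} the sphere which they form is null-homotopic in $U$, so $i\chi_{e'}\simeq i\chi_e$ relative to the boundary. These homotopies together give
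\begin{equation}\label{homotopy}
gf\simeq i\colon\abs{X}^2\longrightarrow U\qquad\text{relative to }\abs{X}^1.
\end{equation}

Since $f$ is surjective, the attaching map of any $3$-cell of $\abs{M}$ is $f\varphi$, where $\varphi$ is the attaching map of a $3$-cell of $\abs{X}$. The map $gf\varphi\simeq i\varphi$ is null-homotopic. Thus $g$ extends to $\abs{M}^3$ and induces $g_*\colon\pi_2\abs{M}\to\pi_2U$. Every class in $\pi_2\abs{X}$ comes from $\abs{X}^2$, so \eqref{homotopy} gives $g_*f_*=i_*$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $G_{m,n}$ be the Grothendieck group of the commutative monoid $M_{m,n}$. The space $\abs{M}$ has a single vertex, so $\abs{M}\to\abs{G}$ is a weak equivalence by Proposition \ref{completion}, applied to the diagonal of $M$. By \eqref{moore} and Proposition \ref{kernel}, the kernel of the composite
$$\rho\colon K_1\W\stackrel{f_*}{\longrightarrow}\pi_2\abs{M}\cong\pi_2\abs{G}\cong H_2(NG)$$
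lies in the subgroup $P$. It therefore suffices to show that $\rho(P)=H_2(NG)$.

For a weak cofiber sequence $\ell=(\sigma,w)$ with boundary $(A,B,C)$, let $c(\ell)\in N_2G$ be the image of its cellular chain $\sigma+w$. Then
$$c(\ell\vee\ell')=c(\ell)+c(\ell'),\qquad\qquad dc(\ell)=A-B+C.$$
The first formula holds by the definition of the sum in $M$. The second takes place in $N_1G=G_{1,0}$, the Grothendieck group of the objects of $\W$ under $\vee$. By naturality of the Hurewicz map, $\rho\{\ell_1,\ell_2\}$ is the homology class of $c(\ell_2)-c(\ell_1)$.

Let $z\in N_2G$ be a cycle. The elements $c(\ell)$ generate $N_2G$, by Remark \ref{special}, and they are closed under sums. Hence
$$z=c(\ell')-c(\ell)$$
for two weak cofiber sequences $\ell$ and $\ell'$, with boundaries $(A,B,C)$ and $(A',B',C')$, say. The equation $dz=0$ means that for some object $Z$
\begin{equation}\label{middle}
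B\vee A'\vee C'\vee Z\;=\;B'\vee A\vee C\vee Z.
\end{equation}
For any objects $E$ and $F$ consider the split sequence
$$t(E,F)\;=\;(E=E\onto *=*)\vee(*\into F=F=F).$$
Its boundary is $(E,E\vee F,F)$, and $c(t(E,F))=0$ because both summands consist of degenerate bisimplices. Put
$$\ell_1=\ell\vee t(A'\vee Z,C'),\qquad\qquad\ell_2=\ell'\vee t(A\vee Z,C).$$
Both sequences begin with $A\vee A'\vee Z$ and end with $C\vee C'$, and their second objects are the two sides of \eqref{middle}. So $(\ell_1,\ell_2)$ is a pair. Since $c(\ell_2)-c(\ell_1)=z$, the class of $z$ is $\rho\{\ell_1,\ell_2\}$. \qed

\section{Comparison with the earlier formulations}

Neither of the following remarks is used in the proof. They translate Theorem \ref{main} into the notation of \cite{MT2} and \cite{Ne1}.

\begin{rem}
The sphere of a pair is the one described in the introduction of \cite{MT2}. In the body of that paper its class is written in the stable quadratic module $\partial\colon\mathcal D_1\W\to\mathcal D_0\W$. This model is constructed in \cite[Section 4]{MT1} as a quotient of the total crossed complex of $X$. The quotient map sends each cell of dimension $1$ or $2$ to the generator of the same name, and induces an isomorphism $\pi_2\abs{X}\cong\operatorname{Ker}\partial$. The disk of $\ell$ consists of the triangle $\sigma$ and the bigon $w$, the latter joined to the base vertex by the edge $A$. Its relative homotopy class is therefore sent to
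$$[\ell]=[A\into B\onto Q]+[C\we Q]^{[A]},$$
and $\{\ell_1,\ell_2\}$ is sent to $-[\ell_1]+[\ell_2]$. This is the element attached to the pair in \cite[Section 2]{MT2}.
\end{rem}

\begin{rem}
Suppose that all weak equivalences are isomorphisms, as in an exact category. Let $\ell$ have cofibration $j$, quotient map $r$ and weak equivalence $w$. Then $(1_A,1_B,w)$ is a weak equivalence from the cofiber sequence $(j,w^{-1}r)$ to $(j,r)$. The corresponding prism in $\abs{X}$ deforms the disk of $\ell$, relative to its boundary, to the triangle of $(j,w^{-1}r)$. So every element of $K_1\W$ comes from two cofiber sequences on the same objects. This recovers Nenashev's theorem \cite{Ne1} without the Gillet--Grayson construction.
\end{rem}

\appendix

\section{Connected simplicial commutative monoids}

The following result is classical, compare \cite{Pu} and \cite{Qu2}. The proof below uses Quillen's category $S^{-1}S$ \cite{Gr1} in the case of a discrete monoid. We need two standard facts. A category which is filtered, or has an initial object, has contractible nerve \cite[\S1]{Qu1}. A map of bisimplicial sets which is a weak equivalence for each fixed value of one index is a weak equivalence on realizations \cite[IV.1.7]{GJ}.

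\begin{prop}\label{completion}
Let $M$ be a connected simplicial commutative monoid and let $G$ be its degreewise Grothendieck group. Then $M\to G$ is a weak equivalence.
\end{prop}

\begin{proof}
For a simplicial set $T$ with an action of $M$, let $T\hq M$ be the bisimplicial set $(n,k)\mapsto T_n\times M_n^k$ which for fixed $n$ is the nerve of the category with objects $t\in T_n$ and one arrow $m\colon t\to t\cdot m$ for each $m\in M_n$. Let $T$ and $T'$ both be $M\times M$, with the actions $(a,b)\cdot m=(a,b+m)$ and $(a,b)\cdot m=(a+m,b+m)$, respectively. The shear map $s(a,b)=(a+b,b)$ is an equivariant map $T\to T'$, and it gives a commutative square
$$\xymatrix@C=40pt{T\hq M\ar[r]^-{s}\ar[d]_{(a,b)\mapsto a}&T'\hq M\ar[d]^{(a,b)\mapsto a-b}\\
M\ar[r]&G}$$
whose lower row is constant in $k$. We show that the other three maps are weak equivalences.

The shear map induces the bijection $(x,y)\mapsto(x+y,y)$ on homotopy groups. As $M$ is connected, it is a weak equivalence. So the upper map is a weak equivalence for each $k$.

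Now fix $n$. Each vertical map is the nerve of a functor to a discrete category, and it suffices to see that the fibers are contractible. On the left, the fiber over $a$ has the initial object $(a,0)$. On the right, each fiber is non-empty, and we check that it is filtered. If $a-b=a'-b'$, then $a+b'+z=a'+b+z$ for some $z\in M_n$, so the arrow $b'+z$ out of $(a,b)$ and the arrow $b+z$ out of $(a',b')$ have the same target. If $m$ and $m'$ are parallel arrows out of $(a,b)$, then $a+m=a+m'$, so they become equal when followed by the arrow $a$.
\end{proof}

\end{document}
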